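# Single-Sided and Multi-Pulse Traveling Waves in Locally Resonant Granular Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study traveling waves that enter an uncompressed mass-in-mass granular chain at rest. Such waves were previously known to exist only at a countable set of anti-resonant speeds. We prove that one exists at every speed, for every contact exponent $p>1$ and any number of resonators with arbitrary masses and stiffnesses. Every such wave is either solitary or has a single-sided tail whose amplitude is at least an explicit threshold, independent of the resonators. For one light resonator, we show that both alternatives occur away from anti-resonance. There are exact solitary waves with every even number of pulses, and there are single-sided waves formed by a semi-infinite train of pulses.

## I. Introduction

A chain of beads in Hertzian contact carries strongly localized traveling waves [1]. Their existence follows from variational arguments [2]. The convolution formulation of English and Pego [3] yields their doubly exponential decay, and Stefanov and Kevrekidis [4] used it to construct bell-shaped profiles.

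When each bead carries a linear resonator, a passing pulse usually leaves the resonators oscillating, as observed in woodpile experiments [5]. Xu, Kevrekidis and Stefanov [6] computed traveling waves of this mass-in-mass (MiM) system. Their waves have oscillatory tails on both sides unless the resonant wavenumber satisfies the anti-resonance condition $k_0\in2\pi\mathbb Z$. They left open the existence of exact waves with single-sided tails and the effect of several resonators.

Solitary waves at anti-resonance were then constructed in [7] for mass ratios up to about $4.6$, and in [8] for light or stiff resonators in lattices of FPUT type. Away from anti-resonance, Faver [9] constructed nanopterons (pulses with small periodic tails on both sides) for a cubic potential and light resonators. Single-sided tails have been studied numerically [10] and by exponential asymptotics [11]. The latter work argues from energy conservation, following [12], that small single-sided tails cannot be steady. To our knowledge, no exact wave entering the resting chain has been constructed at a speed that is not anti-resonant.

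We construct such waves in two ways. The first combines a first integral, a local a priori bound and degree theory, and needs no small parameter. The second binds Hertzian pulses together through the oscillations they excite, with estimates uniform in the number of pulses.

Several ingredients have precedents. First integrals for nonlocal equations are developed in [13], and computing a degree by adding a large forcing is classical [14]. Bound states formed by cancellation of tails are known for saddle-center equilibria [15] and for weakly nonlocal solitary waves [16].

Section II states the results and gives the first construction. Section III gives the second, and Section IV lists what remains open.

## II. Theoretical setup

### A. Model and Traveling Wave Formulation

Let $p>1$, and attach to each bead $d\ge1$ resonators with masses $\nu_i>0$ and stiffnesses $k_i>0$:
$$
\ddot u_n=(u_{n-1}-u_n)_+^p-(u_n-u_{n+1})_+^p-\sum_i k_i(u_n-v_{n,i}),\qquad
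\nu_i\ddot v_{n,i}=-k_i(v_{n,i}-u_n).
$$
For a wave of speed $c>0$, the bead strain $R$ and resonator strains $S_i$ depend on $\xi=n-ct$ and satisfy
$$
c^2R''=\Delta (R_+^p)-\sum_i k_i(R-S_i),\qquad c^2\nu_iS_i''=-k_i(S_i-R),\tag{1}
$$
where $\Delta F(\xi)=F(\xi+1)-2F(\xi)+F(\xi-1)$.

An *invading wave* is a nonzero $C^2$ solution of (1) on $\mathbb R$ that tends to $0$ as $\xi\to+\infty$. It is *solitary* if it also tends to $0$ as $\xi\to-\infty$, and *single-sided* otherwise.

**Theorem 1.** *Let $p,d,k_i,\nu_i$ be arbitrary as above.*

*(a) An invading wave exists for every $c>0$.*

*(b) Every invading wave is bounded and is $O(\exp(-\gamma p^{|\xi|}))$ as $\xi\to+\infty$, for some $\gamma>0$. Either it is solitary, with the same type of decay at $-\infty$, or*
$$
\limsup_{\xi\to-\infty}R(\xi)\ \ge\ \Big(\frac{2c^2}{p+1}\Big)^{1/(p-1)}.\tag{2}
$$

For $p=3/2$ the threshold is $16c^4/25$. The displacement profiles are $\sum_{j\ge1}R(\xi+j)$ and $\sum_{j\ge1}S_i(\xi+j)$, so the chain is indeed at rest far ahead.

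Let $M=1+\sum\nu_i$. From now on all strains are measured in units of $(Mc^2)^{1/(p-1)}$. Put $\Lambda(\xi)=(1-|\xi|)_+$. By [4], for every $p>1$ the equation
$$Q=\Lambda*Q^p$$
has a positive even solution that is nonincreasing on $[0,\infty)$ and tends to $0$. We fix one. For $d=1$, the resonant wavenumber is $k_0=\sqrt{k_1(1+\nu_1)/(c^2\nu_1)}$.

**Theorem 2.** *Let $d=1$, $p>1$, and let $J\subset(0,\infty)$ be any open interval. There is $\nu_*>0$ such that the following hold for all $0<\nu_1<\nu_*$ and $k_1>0$.*

*(a) For every $N\ge1$, some speed with $k_0\in J\setminus2\pi\mathbb Z$ carries an even solitary wave with $2N$ pulses. Precisely, there are $x_1>\dots>x_{2N}$ with*
$$
\Big|R(\xi)-\sum_jQ(\xi-x_j)\Big|\le\sqrt{\nu_1}\sum_je^{-|\xi-x_j|},\qquad
x_j-x_{j+1}=\frac{2\log\log(1/\nu_1)}{\log p}+O(1),\tag{3}
$$
*where $O(1)$ is uniform in $j$, $N$ and $\nu_1$.*

*(b) Some speed with $k_0\in J\setminus2\pi\mathbb Z$ carries a single-sided wave satisfying (3) for an infinite sequence $x_1>x_2>\cdots$.*

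The Fourier analysis of [6] allows a localized wave when $k_0\in2\pi\mathbb Z$ or when $\widehat{R_+^p}(\pm k_0)=0$, and pursues the first possibility. Theorem 2(a) realizes the second.

### B. Infinite Domain with a First Integral

Write $F=R_+^p$ and expand $(R,S_1,\dots,S_d)$ in the mass-orthonormal modes of a free unit cell. Let mode $i$ have frequency $c\kappa_i$ and bead component $\psi_i$. Then (1) becomes
$$
R=\sum_{i\ge0}Y_i,\qquad Y_i''+\kappa_i^2Y_i=\mu_i\Delta F,\qquad \mu_i=M\psi_i^2 .
$$
The rigid mode has $\kappa_0=0$ and $\mu_0=1$. The other $\kappa_i$ are positive, and completeness gives $\sum\mu_i=M$. Modes with $\psi_i=0$ are unforced and vanish in an invading wave, so we discard them. For $d=1$ we have $\kappa_1=k_0$ and $\mu_1=\nu_1$.

Let $G_0=\Lambda$ and $G_i=\sin(\kappa_i\Lambda)/\kappa_i$ for $i\ge1$. Then $G_i''+\kappa_i^2G_i=\delta_1+\delta_{-1}-2\cos\kappa_i\,\delta_0$. Setting $Z_i=Y_i-\mu_iG_i*F$, we obtain
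$$
R=K*F+Z,\qquad Z=\sum Z_i,\qquad Z_i''+\kappa_i^2Z_i=-\varepsilon_iF,\tag{4}
$$
where $K=\sum\mu_iG_i$ and $\varepsilon_i=4\mu_i\sin^2(\kappa_i/2)$.

The kernel $K$ is even and supported in $[-1,1]$, with $|K'|\le M$. It may change sign, but it is positive just inside $\pm1$. When $\varepsilon_i=0$, decay at $+\infty$ forces $Z_i\equiv0$, and we always make this choice.

Define
$$
\Psi(\xi)=-\iint_{x<\xi<y}K'(y-x)F(x)F(y)\,dx\,dy,\qquad
E=\sum_{\varepsilon_i>0}\frac{Z_i'^2+\kappa_i^2Z_i^2}{2\varepsilon_i},
$$
$$
H=\Psi-E-\frac{R_+^{p+1}}{p+1}.
$$
Differentiation gives $\Psi'=F\,(K*F)'$ and $E'=-FZ'$, so
$$
H'=F\,(K*F+Z-R)'.\tag{5}
$$
For an invading wave, $Z_i$ and $Z_i''$ tend to $0$ at $+\infty$, and hence so does $Z_i'$. Thus $H\equiv0$, and
$$
\frac{R_+^{p+1}}{p+1}+E=\Psi\le\frac M2\,\sup_{[\xi-1,\xi]}F\ \sup_{[\xi,\xi+1]}F .\tag{6}
$$

Let $\rho_*^{p-1}=2/((p+1)M)$, so that $\rho_*$ is the threshold (2) in our units. Put $m(\xi)=\sup_{[\xi,\infty)}R_+/\rho_*$. Taking suprema in (6) gives
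$$
m(\xi)\le m(\xi-1)^p.\tag{7}
$$
Hence $F$ decays doubly exponentially at $+\infty$. By (6) so does each $Z_i$, and therefore each $Y_i$. If $\limsup_{\xi\to-\infty}R<\rho_*$, the reflected argument gives the same decay at $-\infty$. This proves Theorem 1(b) except for boundedness.

It also shows that
$$
Z_i(\xi)=-\frac{\varepsilon_i}{\kappa_i}\int_\xi^\infty\sin(\kappa_i(y-\xi))F(y)\,dy\qquad(i\ge1).\tag{8}
$$
Conversely, a nonzero continuous solution of (4) and (8) that decays exponentially at $+\infty$ yields an invading wave.

**Lemma 1.** *There are $D\ge2$ and $C$, depending only on the parameters, with the following property. Let $F\ge0$ be locally bounded, let the $Z_i$ solve the differential equations in (4), and let $R=K*F+Z+e$ with $e\ge0$ continuous. If $F\ge\frac12R_+^p$ on $[0,D]$, then*
$$
\int_0^D(F+e\,v)\le C,\qquad v(\xi)=\sin^{2d+2}(\pi\xi/D).
$$
*The same holds on every translate of $[0,D]$.*

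*Proof.* The polynomials
$$
P(z)=\prod_{i\ge1}\Big(1+\frac z{\kappa_i^2}\Big),\qquad
\tilde P(z)=P(z)\Big(1+\sum_{i\ge1}\frac{\mu_iz}{z+\kappa_i^2}\Big)
$$
have nonnegative coefficients, constant term $1$ and degree at most $d$. Since $\Delta F=(\Lambda*F)''$, we have $P(\partial^2)(R-e)=\tilde P(\partial^2)(\Lambda*F)$ in distributions.

Extend $v$ by zero outside $[0,D]$. Its derivatives of orders $2,4,\dots,2d$ are nonnegative when $\xi/D$ is near $0$ or $1$, and are $O(D^{-2})v$ elsewhere. For large $D$, both $P(\partial^2)v$ and $\tilde P(\partial^2)v$ are therefore at least $v/2$. Testing against $v$ gives
$$
\frac12\int F\,(\Lambda*v)+\frac12\int e\,v\le\int R\,P(\partial^2)v\le C\Big(\int_0^DF\Big)^{1/p}.
$$
Since $\Lambda*v$ has a positive minimum on $[0,D]$ and $p>1$, the claim follows. ∎

For an invading wave, Lemma 1 bounds $G_i*F$ and $\Psi$. Then $E\le\Psi$ bounds the $Z_i$, which completes Theorem 1(b).

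### C. Half-Line with a Degree Argument

We prove Theorem 1(a) by forcing a half-line problem near its left end. Let $\mathcal B$ be the space of continuous functions on $[0,\infty)$ with $\|R\|=\sup e^\xi|R|<\infty$. For $R\in\mathcal B$ set
$$
F=\alpha R_+^p\ \text{ on }[0,\infty),\qquad F=0\ \text{ on }(-\infty,0),\qquad \alpha(\xi)=\min\{1,(2+\xi)/4\}.
$$
With $Z$ given by (8) and $\lambda\ge0$, define
$$
\mathcal T_\lambda R=K*F+Z+\lambda(2-\xi)_+ .
$$
This map is continuous. It is compact because it sends bounded sets to uniformly Lipschitz functions of size $O(e^{-p\xi})$.

*Uniform bounds.* At any fixed point, Lemma 1 bounds $\lambda$ and the integral of $F$ over every unit interval. On $[2,\infty)$ we have $H=0$, so (6) and (7) hold there and $E$ is bounded. The differential equations extend the bounds on $Z_i,Z_i'$ to $[0,2]$. Thus all fixed points are uniformly bounded and uniformly Lipschitz, and there are none for large $\lambda$.

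*For $\lambda=0$ the only fixed point is $0$.* The computation behind (5) now gives
$$
\Big(\Psi-E-\frac{\alpha R_+^{p+1}}{p+1}\Big)'=-\frac{\alpha'R_+^{p+1}}{p+1}.
$$
Integrating over $[0,\infty)$ and using $\Psi(0)=0$, we find
$$
(p+1)E(0)+\tfrac12R_+(0)^{p+1}+\tfrac14\int_0^2R_+^{p+1}=0 .
$$
So $E(0)=0$ and $F=0$ on $[0,2]$. Suppose $F\not\equiv0$, and let $\xi_0\ge2$ be the left end of its support. Then $Z=0$ on $[0,\xi_0]$. For small $s>0$,
$$
R(\xi_0-1+s)=\int_{\xi_0}^{\xi_0+s}K(\xi_0-1+s-y)F(y)\,dy>0,
$$
because $K>0$ just to the right of $-1$. This contradicts the choice of $\xi_0$. Hence $F=0$ and $R=0$.

*Conclusion.* Given $X\ge2$, let
$$
\Omega=\Big\{R\in\mathcal B:\ \|R\|<C_X,\ \sup_{\xi\ge X}R<\rho_*/2\Big\}.
$$
By the uniform bounds and (7), we can choose $C_X$ so that no fixed point in $\overline\Omega$ has norm $C_X$. Since $\|\mathcal T_0R\|\le C\|R\|^p$, the Leray–Schauder degree of $\mathrm{Id}-\mathcal T_0$ on $\Omega$ is $1$. For large $\lambda$ the degree is $0$. Some $\mathcal T_\lambda$ therefore has a fixed point on $\partial\Omega$.

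For this fixed point, $\sup_{\xi\ge X}R=\rho_*/2$ is attained at some $\xi_X\ge X$. Translate $\xi_X$ to the origin and let $X\to\infty$. The translates are uniformly bounded and Lipschitz, and by (6) and (7) they decay uniformly on the right. A subsequence converges locally uniformly to a solution of (4) and (8) on $\mathbb R$, with $F=R_+^p$ and $R(0)=\rho_*/2$. This proves Theorem 1(a). ∎

## III. Results for Light Resonators

### A. Discussion of the Hertzian Pulse

We first collect the facts about $Q$ that the construction needs. Being positive, $Q$ is smooth by bootstrapping. Put $f=Q^p$ and $U=-\log Q$, and define
$$
I(L)=\iint_{L-1<x+y<L}f(x)f(y)\,dx\,dy,\qquad W=-\log I .
$$
The function $I$ will measure the interaction of two pulses at distance $L$. For $\xi\ge0$, monotonicity gives $Q(\xi+1)\le f(\xi)$, so $Q$ decays doubly exponentially.

**Lemma 2.**

*(i) $U''>0$, and every bounded solution of $\phi=\Lambda*(pQ^{p-1}\phi)$ is a multiple of $Q'$.*

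*(ii) As $\xi\to\infty$, $U(\xi+1)=pU(\xi)+O(\log U(\xi))$, $U\asymp U'\asymp p^\xi$ and $U''\le CU$.*

*(iii) As $L\to\infty$, $W(L)\sim2U(\frac{L+1}2)$, $W'\asymp W$ and $0\le W''\le CW$.*

*(iv) There is $\beta_0>0$ such that $Q(s)^{p-1}Q(L-s)^2\le I(L)^{1+\beta_0}$ for large $L$ and $0\le s\le L/2$.*

*Proof.* (i) We use the classical fact that log-concave kernels preserve monotonicity of ratios [17], in an explicit form. For $\mathcal Pv=\Lambda*(fv)/Q$, differentiation gives $(\mathcal Pv)'(\xi)=\int\Gamma(\xi,y)v'(y)\,dy$, where
$$
\Gamma(\xi,y)=\frac1{Q(\xi)^2}\iint_{y_1<y<y_2}\big[\Lambda'(\xi-y_2)\Lambda(\xi-y_1)-\Lambda'(\xi-y_1)\Lambda(\xi-y_2)\big]f(y_1)f(y_2)\,dy_1dy_2 .
$$
Since $\Lambda'/\Lambda$ is strictly decreasing on $(-1,1)$, $\Gamma$ is positive for $|\xi-y|<1$ and zero otherwise. If $v'$ has compact support, integration by parts and $\Lambda*f'=Q'$ give
$$
p\int Q^{p+1}(\mathcal Pv)'=-(p+1)\int f'\,\Lambda*(fv)=\int Q^{p+1}v'.
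$$
Hence $p\int Q(\xi)^{p+1}\Gamma(\xi,y)\,d\xi=Q(y)^{p+1}$.

For a bounded solution $\phi$, the ratio $v=\phi/Q$ satisfies $v=p\mathcal Pv$. So $z=v'$ satisfies $z=p\Gamma z$, and $Q^{p+1}z$ is integrable. The two sides of $|z|\le p\Gamma|z|$ have the same integral against $Q^{p+1}$, so they are equal. The zero set of $z$ is therefore both open and closed. If $z\equiv0$, then $v$ is constant and $v=pv$, so $\phi=0$.

Thus $\phi\mapsto z(0)$ is injective, and the solution space is spanned by $Q'$. Taking $\phi=Q'$ shows that $U''$ never vanishes. Since $U\to\infty$ at both ends, $U''>0$.

(ii) For $\xi\ge0$ and $0<s<1$ we have $\frac{s^2}2f(\xi+s)\le Q(\xi+1)\le f(\xi)$. With convexity, this gives
$$
pU(\xi)\le U(\xi+1)\le p(1-s)U(\xi)+psU(\xi+1)+\log(2/s^2).
$$
The choice $s=1/U(\xi)$ proves the first claim. Iteration gives $U\asymp p^\xi$, and convexity gives $U'\asymp U$.

Differentiating $Q=\Lambda*f$ and using the Cauchy–Schwarz inequality,
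$$
QU'=\Lambda*(pU'f),\qquad QU''\le\Lambda*(pU''f).\tag{9}
$$
For $\xi>1$, the ratio $\varrho=U''/U'$ therefore satisfies $\varrho(\xi)\le\int\varrho\,d\pi_\xi$, where $d\pi_\xi=\Lambda(\xi-y)|f'(y)|\,dy/|Q'(\xi)|$ is a probability measure. Its mass on $y>\xi-\frac12$ is at most $f(\xi-\frac12)/|Q'(\xi)|$, which tends to $0$. Hence $\int p^{2y}d\pi_\xi<p^{2\xi}$ for all $\xi\ge\xi_0$, with some $\xi_0>2$.

For large $\xi$ we also have $Q''=\Delta f>0$, so $\varrho\le U'\le Cp^\xi$. For each $\eta>0$, the function $\varrho-\eta p^{2\xi}$ thus attains its maximum over $[\xi_0-1,\infty)$. The two integral inequalities exclude a maximum at $\xi\ge\xi_0$. Letting $\eta\to0$ shows that $\varrho$ is bounded, so $U''\le CU$.

(iii) Log-concavity gives $f(x)f(y)\le f(\frac{L-1}2)^2$ when $x+y\ge L-1\ge0$. So for $0<\eta<\frac12$,
$$
\eta^2f(\tfrac{L-1}2+\eta)^2\le I(L)\le f(\tfrac{L-1}2)^{2-2\eta}\Big(\int f^\eta\Big)^2 .
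$$
By (ii), $W(L)\sim2pU(\frac{L-1}2)\sim2U(\frac{L+1}2)$.

The function $I=f*f*1_{[0,1]}$ is a convolution of log-concave functions, so $W$ is convex. Since $W(L+2)/W(L)\to p$, it follows that $W'\asymp W$.

As in (9), $W''(L)\le\langle pU''\rangle$, where the average uses the density $f(y)(f*1_{[0,1]})(L-y)/I(L)$. Jensen's inequality gives $\langle pU\rangle\le\log\langle1/f\rangle=W+\log\int f$. Since $U$ is bounded below and $U''\le C(1+|U|)$, we get $W''\le CW$.

(iv) By (9), $U'(t+1)\ge pU'(t)$. So for large $t$ we have $\int_t^{t+1}U''\ge U(t)/C$, while $0<U''\le CU(t)$ on this interval. Consequently
$$
U(t)+U(t+1)-2U(t+\tfrac12)=\int_0^1\min(s,1-s)\,U''(t+s)\,ds\ge U(t)/C'.
$$
With $t=L/2$, parts (ii) and (iii) give $Q(L/2)^{p+1}\le I(L)^{1+\eta}$ for some $\eta>0$. Also,
$$f(s)Q(L-s)\le f(s)f(L-1-s)\le f(\tfrac{L-1}2)^2=I(L)^{1+o(1)}.$$
The claim now follows from the identity
$$
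Q(s)^{p-1}Q(L-s)^2=\big[f(s)Q(L-s)\big]^{1-1/p}\big[Q(L-s)^{p+1}\big]^{1/p}.\qquad∎
$$

### B. Reduction to a Map for the Tail Amplitude

Write $\nu=\nu_1$, $\kappa=k_0$, $\varepsilon=\varepsilon_1$ and $K=\Lambda+\nu G$. The function $a(\kappa)=\int f(\xi)\cos\kappa\xi\,d\xi$ is entire, with $a(0)>0$. We can therefore fix a nondegenerate compact interval $J'\subset J$ on which $a(\kappa)\sin(\kappa/2)\ne0$. On $J'$ we have $\varepsilon a^2\asymp\nu$.

All estimates in this subsection are for $\nu\to0$. They are uniform in $\kappa\in J'$ and in $N$.

Put $\ell=\log(1/\nu)$, and define large numbers $L_-<\bar L<L_+$ by
$$
I(L_-)=\nu\ell^3,\qquad I(\bar L)=\nu,\qquad I(L_+)=\nu/\ell .
$$
Lemma 2 gives $p^{\bar L/2}\asymp\ell$, $L_+-L_-=O(\ell^{-1}\log\ell)$ and $e^{L_+}\le\ell^C$. It also gives $\beta\in(0,1)$ such that, for $L\in[L_-,L_+]$ and $0\le s\le L/2$,
$$
Q(s)^{p-1}Q(L-s)^2\le\nu^{1+4\beta},\qquad Q(s)^{p-1}Q(L-s)\le C\nu^{\frac12+2\beta},\qquad Q(L/2)\ge\sqrt\nu .\tag{10}
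$$
The second bound follows from the first because $Q$ is bounded. The third follows from $U(\frac{L+1}2)\sim\ell/2$ and $U'\asymp U$.

**The fixed point problem.** Let $\mathcal X$ be the space of continuous functions on $\mathbb R$ with $\|\phi\|=\sup e^{|\xi|}|\phi|<\infty$. The operator $\mathcal L\phi=\phi-\Lambda*(pQ^{p-1}\phi)$ is a compact perturbation of the identity on $\mathcal X$. Its kernel is one-dimensional by Lemma 2(i), and $\int f'\mathcal L\phi=0$. Its range is therefore $\{h:\int hf'=0\}$. Fix $g\in C_c^\infty(-1,1)$ with $\int gf'=1$, and a bounded linear operator $\mathcal S$ on $\mathcal X$ with
$$\mathcal L\mathcal Sh=h-\Big(\int hf'\Big)g.$$

Let $\mathcal D$ be the set of $(L_j,\phi_j)_{j=1}^N$ with $L_j\in[L_-,L_+]$ and $\|\phi_j\|\le\sqrt\nu$. Define pulse centers by $x_j-x_{j+1}=L_j$ for $j\le N$ and $x_{2N+1-j}=-x_j$. The midpoints are $t_j=x_j-L_j/2$, so $t_N=0$. We set $t_0=+\infty$.

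For $j\le N$, let $Q_j,f_j,g_j,\varphi_j$ be the translates of $Q,f,g,\phi_j$ to $x_j$, and let $\chi_j=\Lambda*1_{(t_j,t_{j-1})}$. Define these objects for $j>N$ by reflection, so that $\sum\chi_j=1$. Summing over all $2N$ pulses, put
$$
\bar Q=\sum Q_j,\quad\varphi=\sum\varphi_j,\quad R=\bar Q+\varphi,\quad F=R_+^p,\quad w=\sum e^{-|\xi-x_j|}.
$$

Define $Z$ by (8) and $H$ as in Section II.B. Let $\tilde Z(\xi)$ be $Z(|\xi|)$ truncated to the interval $[-\nu^{3/4}w^p,\nu^{3/4}w^p]$. Set
$$
h_j(\cdot-x_j)=\Lambda*\Big[\chi_j\Big(F-\sum_if_i\Big)-pQ_j^{p-1}\varphi_j\Big]+\chi_j\,(\nu G*F+\tilde Z).
$$
With $\Pi$ the nearest-point projection onto $[L_-,L_+]$, consider the map
$$
(L_j,\phi_j)\longmapsto\big(\Pi(L_j+H(t_j)),\ \mathcal Sh_j\big).\tag{11}
$$

We claim that $\|h_j\|=o(\sqrt\nu)$, so that (11) maps $\mathcal D$ into itself. On the support of $\chi_j$ we have $w\le Ce^{-|\xi-x_j|}$, and there are four contributions.

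1. If $s$ is the distance to the nearest center, then $0\le\bar Q^p-\sum f_i\le CQ(s)^{p-1}Q(\max\{s,L_--s\})$. By (10) and the decay of $Q$, this is $o(\sqrt\nu)\,w$.
2. The Taylor remainder satisfies $|F-\bar Q^p-p\bar Q^{p-1}\varphi|\le C|\varphi|^{\min(p,2)}=o(\sqrt\nu)\,w$.
3. The difference $\chi_j\bar Q^{p-1}\varphi-Q_j^{p-1}\varphi_j$ is $o(\sqrt\nu)e^{-|\xi-x_j|}$. Indeed, where $|\xi-x_j|\le L_-/4$ we have $\chi_j=1$, $\bar Q-Q_j=o(1)$ and $|\varphi-\varphi_j|\le C\sqrt\nu\,e^{-3L_-/4}$. Elsewhere, $\chi_j\bar Q^{p-1}$ and $Q_j^{p-1}$ are both $o(1)$.
4. Finally, $|\nu G*F+\tilde Z|\le C\nu^{3/4}w$.

For fixed $\nu$ and $N$, the $h_j$ are uniformly Lipschitz and $O(e^{-p|\xi|})$. So (11) has precompact range and is continuous, also in $\kappa$.

We use the following continuation theorem [18]. If $\mathcal D$ is a closed convex subset of a Banach space and a continuous map $[\kappa_-,\kappa_+]\times\mathcal D\to\mathcal D$ has precompact range, then its fixed points contain a connected set that meets both $\kappa=\kappa_-$ and $\kappa=\kappa_+$. We call such a set $\mathcal C$.

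At a fixed point, summing the equations for the $\phi_j$ and their reflections gives
$$
R=K*F+\tilde Z+\sum\lambda_jg_j\tag{12}
$$
for some numbers $\lambda_j$.

**The amplitudes.** Define $B_0=0$ and
$$B_j=\frac1a\int_{t_j}^\infty F(y)e^{i\kappa(y-t_j)}dy.$$
Then $E(t_j)=\frac12\varepsilon a^2|B_j|^2$ and $Z'(0)=\varepsilon a\operatorname{Re}B_N$. The estimates above give $F-\sum f_i=O(\sqrt\nu\,w)$, and (10) gives $\int_{L_-/2}^\infty f=O(\sqrt\nu)$. Integrating over $(t_j,t_{j-1})$ therefore yields
$$
B_j=e^{i\kappa L_j/2}\Big(e^{i\kappa L_{j-1}/2}B_{j-1}+1+O(\sqrt\nu)\Big).\tag{13}
$$

We next show that, everywhere on $\mathcal D$,
$$
H(t_j)=I(L_j)-\tfrac12\varepsilon a^2|B_j|^2+O(\nu^{1+\beta}).\tag{14}
$$
Write $t=t_j$. On $[t,t+1]$ we have $|R-Q_j|\le C(Q_{j+1}+\sqrt\nu)\le CQ_j$ by (10). Hence, on this interval,
$$
F\le Cf_j,\qquad|F-f_j|\le CQ_j^{p-1}(Q_{j+1}+\sqrt\nu).
$$
Lemma 2(ii) gives $f_{j+1}(x)\le\ell^CQ_{j+1}(y)$ for $y-1<x<y\le t+1$. The mirror images of these bounds about $t$ also hold. Combining them with (10), we find
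$$
|F(x)F(y)-f_{j+1}(x)f_j(y)|\le\ell^C\nu^{1+2\beta}\qquad(x<t<y<x+1).
$$

The integral of $f_{j+1}(x)f_j(y)$ over the whole strip $0<y-x<1$ is $I(L_j)$. By log-concavity, $Q_jQ_{j+1}\le Q(L_j/2)^2$. The part of the strip with $x>t$ thus contributes at most
$$
\ell^C\int_t^\infty Q_{j+1}^pQ_j\le C\ell^CQ(L_j/2)^{p+1}\le C\ell^C\nu^{1+4\beta},
$$
and the part with $y<t$ is the same. Finally, $-K'=1+O(\nu)$ on $(0,1)$ and $R_+(t)^{p+1}\le C\nu^{1+4\beta}$. This proves (14).

**Lemma 3.** *Consider a fixed point of (11). If*
$$
\tfrac12\le|B_j|\le\ell^{5/4},\tag{15}
$$
*then $H(t_j)=0$. If (15) holds for all $1\le j\le N$ and $\operatorname{Re}B_N=0$, then $R$ is an even solitary wave satisfying (3).*

*Proof.* By (14) and (15), $L_j=L_+$ would give $H(t_j)<0$, and $L_j=L_-$ would give $H(t_j)>0$. Neither is possible at a fixed point of (11). So $L_j$ is interior and $H(t_j)=0$.

Now assume (15) for all $j$. On $[0,x_1]$ we have $|Z|\le C\nu\ell^{5/4}$ and $w\ge\ell^{-C}$. On $[x_1,\infty)$ we have $|Z|\le C\nu w^p$. The truncation is therefore inactive. By (5) and (12),
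$$
0=H(t_{j-1})-H(t_j)=-\lambda_j\int Fg_j'=\lambda_j(1+o(1)),
$$
so every $\lambda_j$ vanishes. Since $Z'(0)=0$, the even function $Z(|\xi|)$ solves the differential equation in (4) on all of $\mathbb R$. The bounds (3) hold by the definition of $\mathcal D$. ∎

### C. Study of the Parameter $k_0$

It remains to choose $\kappa=k_0$ so that Lemma 3 applies. Let $\bar\kappa$ be a point of $(4\pi/\bar L)\mathbb Z$ nearest the midpoint of $J'$, and set
$$
\theta=(\kappa-\bar\kappa)\bar L,\qquad\theta_j=\theta+\kappa(L_j-\bar L),\qquad\tau=\frac{2\bar\kappa}{W'(\bar L)}\asymp\frac1\ell .
$$
Since $\bar L\to\infty$, every $|\theta|\le2\pi$ corresponds to some $\kappa\in J'$. In (13) we have $e^{i\kappa L_j/2}=e^{i\theta_j/2}$, and always $\theta_j=\theta+O(\tau\log\ell)$.

Suppose that $\theta=o(1)$ and that (15) holds for the index $j$ at a fixed point. Then (14) and Lemma 2(iii) give
$$
W'(\bar L)(L_j-\bar L)=W(L_j)-W(\bar L)+o(1)=-\log\frac{\varepsilon a^2|B_j|^2}{2\nu}+o(1).
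$$
Since $\kappa/\bar\kappa=1+o(1/\log\ell)$, it follows that
$$
\theta_j=\theta-\tau\big(\log|B_j|+\gamma_0+o(1)\big),\tag{16}
$$
where $\gamma_0$ is the value of $\frac12\log(2a^2\sin^2(\kappa/2))$ at the midpoint of $J'$.

If Theorem 2(a) were false, it would fail along a sequence $\nu\to0$, $N=N(\nu)$. After passing to a subsequence, one of three cases holds:

1. $N$ is constant.
2. $N\to\infty$ and $N\tau\to\sigma\in[0,\infty)$.
3. $N\tau\to\infty$.

In each case we find a fixed point that meets the conditions of Lemma 3, which is a contradiction.

**Case 1.** Take $\mathcal C$ over the range $\frac\pi{2N}\le\theta\le\frac{3\pi}{2N}$. By (13),
$$
B_j=e^{ij\theta/2}\,\frac{\sin(j\theta/2)}{\sin(\theta/2)}+o(1).
$$
So (15) holds throughout $\mathcal C$. The continuous function $\operatorname{Re}B_N$ has opposite signs at the two ends, and hence vanishes somewhere on $\mathcal C$.

**The limit equation for Cases 2 and 3.** Put $\delta=1/N$ in Case 2. Put $\delta=\tau$ and $\sigma=1$ in Case 3. In both cases $\tau/\delta\to\sigma$. Set
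$$b_j=\delta B_j,\qquad\theta=\delta\omega+\tau(\gamma_0-\log\delta),$$
with $\omega$ in a fixed compact interval. Then $\theta=o(1)$ and $\theta_j^2=o(\delta)$.

As long as $b_j$ stays bounded, (13) gives
$$
b_j-b_{j-1}=\delta+\tfrac i2(\theta_jb_j+\theta_{j-1}b_{j-1})+o(\delta).
$$
Moreover, $\theta_jb_j=\delta(\omega-\sigma\log|b_j|)b_j+o(\delta)$. This follows from (16) if $|B_j|\ge\frac12$, and both sides are $o(\delta)$ otherwise. Hence
$$
b_j=b_{j-1}+\delta V(b_{j-1})+o(\delta),\qquad V(b)=1+i(\omega-\sigma\log|b|)\,b,\quad V(0)=1.\tag{17}
$$

The field $V$ is locally log-Lipschitz. By Osgood's criterion, $\dot b=V(b)$ with $b(0)=0$ has a unique solution, and $|b(t)|\le t$. By compactness and uniqueness, $b_j-b(j\delta)\to0$ for bounded $j\delta$, uniformly in $\omega$ and over all fixed points. Since $\operatorname{Re}V\ge\frac34$ near $0$, we also have $\operatorname{Re}B_j\ge j/2$ while $j\delta$ is small. Thus (15) holds for $0<j\delta\le T_0$, provided that $b\ne0$ on $(0,T_0]$ for all $\omega$ in the interval.

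The limit equation is integrable. With $\rho=|b|$, it gives $\rho\dot\rho=\operatorname{Re}b$ and $\frac d{dt}\operatorname{Im}b=(\omega-\sigma\log\rho)\operatorname{Re}b$. Therefore
$$
\operatorname{Im}b=\rho\,q(\rho),\qquad\dot\rho^2=1-q(\rho)^2,\qquad q(\rho)=\frac\rho2\Big(\omega+\frac\sigma2-\sigma\log\rho\Big).
$$
The function $q$ is concave. Let $\omega_c$ be the infimum of those $\omega$ for which $\sup q>1$. For $\omega>\omega_c$, the first root $\rho_1$ of $q=1$ is simple, and the orbit reaches the imaginary axis at time
$$
T(\omega)=\int_0^{\rho_1}\frac{d\rho}{\sqrt{1-q^2}} .
$$
This function is continuous. It tends to $\infty$ as $\omega\downarrow\omega_c$ and to $0$ as $\omega\to\infty$. By the symmetry $b(T+t)=-\overline{b(T-t)}$, the real part of $b$ is positive on $(0,T)$ and negative on $(T,2T)$. The orbit first returns to $0$ at time $2T$.

**Case 2.** Choose $\omega_-<\omega_+$ with $T(\omega_-)=2$, $T(\omega_+)=\frac34$ and $T\ge\frac34$ in between. Take $\mathcal C$ over this range. Then $b\ne0$ on $(0,1]$, so (15) holds for all $j\le N$. Also, $\operatorname{Re}b_N=\operatorname{Re}b(1)+o(1)$ has opposite signs at the two ends, so it vanishes somewhere on $\mathcal C$.

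**Case 3.** The time interval is now unbounded, and we use an exit argument of Ważewski type [19]. Here $\omega_c=\frac12+\log2$. At $\omega=\omega_c$ the function $q$ has its maximum $1$ at $\rho=2$, so $b(t)\to2i$. This point is a saddle. In the coordinates $y^\pm=\operatorname{Re}b\pm(\operatorname{Im}b-2)$,
$$
\dot y^\pm=\pm\tfrac12y^\pm+O\big(|b-2i|^2+|\omega-\omega_c|\big).
$$

Fix a small $\eta>0$ and a time $T_0$ at which the critical orbit has $|y^\pm|<\eta/2$. Choose $\omega_-<\omega_c<\omega_+$ within $\eta^2$ of $\omega_c$. Take them so close that, for all $\omega\in[\omega_-,\omega_+]$, we still have $|y^\pm(T_0)|<\eta/2$ and $b\neq0$ on $(0,T_0]$. Take $\mathcal C$ over this range.

In the rectangle $|y^+|\le3\eta$, $|y^-|\le\eta$, the steps (17) have size $O(\delta)$. They decrease $|y^-|$ when $|y^-|\ge\eta/2$, and they increase $|y^+|$ by at least $\delta\eta/4$ when $|y^+|\ge\eta$. So a sequence that enters the rectangle keeps $|y^-|\le\eta$ as long as $|y^+|\le3\eta$.

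Let $j_*$ be the first index in $[T_0/\delta,N]$ with $|y_j^+|\ge2\eta$, or $N$ if there is none. Define
$$
\Sigma=\operatorname{Re}b_{j_*}=\tfrac12(y^+_{j_*}+y^-_{j_*}).
$$
If $|y_{j_*}^+|\ge2\eta$, then $\Sigma$ is nonzero and has the sign of $y_{j_*}^+$.

The sets $\{\Sigma>0\}$ and $\{\Sigma<0\}$ are relatively open in $\mathcal C$. Indeed, each $b_j$ is continuous on $\mathcal C$. Under a small perturbation, $j_*$ either stays fixed or, when $|y^+_{j_*}|=2\eta$, increases by one with no change in the sign of $y^+$.

Both sets are nonempty:

- At $\omega_-$ we have $0<q<1$ on $(0,3]$. The limit orbit reaches $\rho=3$ in finite time with $\operatorname{Re}b>0$, so it leaves through $y^+=2\eta$.
- At $\omega_+$ the limit orbit returns to $0$, and $|b|\le\rho_1<2$ gives $y^+<y^-$. So it leaves through $y^+=-2\eta$.

Since $N\delta\to\infty$, the discrete sequences at $\omega_\mp$ leave through the same sides.

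By connectedness, $\Sigma=0$ at some point of $\mathcal C$. At that point $j_*=N$, so $b_j$ stays near $2i$ for $T_0/\delta\le j\le N$. Thus (15) holds for all $j$, and $\operatorname{Re}B_N=0$. This proves Theorem 2(a).

**The single-sided wave.** Fix $\nu<\nu_*$, translate the waves of part (a) so that $x_1=0$, and let $N\to\infty$. Along a subsequence, $\kappa$ converges in $J'$ and each $L_j$ converges in $[L_-,L_+]$. By (4) and (15), the profiles are uniformly bounded and Lipschitz. By (3), they decay uniformly on the right.

A further subsequence therefore converges locally uniformly to a solution of (4) and (8) that satisfies (3) with infinitely many centers $x_j\to-\infty$. Since $R(x_j)\ge Q(0)-C\sqrt\nu>0$ for every $j$, this invading wave is not solitary. This proves Theorem 2(b). ∎

## IV. Conclusions and Future Challenges

The uncompressed MiM chain carries an invading wave at every speed, however many resonators it has. Anti-resonance is not necessary for localization, since trailing pulses can absorb exactly the oscillation that the leading ones excite. The question of single-sided tails raised in [6] has a two-part answer. Exact single-sided waves exist, but their tails are never small. In particular, the weak single-sided tails observed in [5] cannot be exactly steady within this model.

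Several questions remain. Theorem 1 does not decide which alternative holds at a given speed. Theorem 2 needs a light resonator, and its proof gives no practical value of $\nu_*$. The solitary waves it produces have resonant wavenumbers that become dense as $\nu_1\to0$, but we do not know whether solitary speeds are dense for a fixed chain. Stability, precompression and the breathing waves of [5] are not treated here.
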